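\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\sfd{\mathsf{d}}
\newcommand\bu{\mathbf{u}}
\newcommand\pin{\psi^{\mathrm{in}}}
\newcommand\pre{\psi^{\mathrm{re}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Op}{Op}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
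\numberwithin{equation}{section}

\begin{document}

\title[The decoherence threshold for billiards]{Quantum-Classical Correspondence and the Decoherence Threshold for Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that decoherence extends the quantum-classical correspondence beyond the Ehrenfest time for billiards. In a Lorentz gas with strictly convex obstacles, the Lindblad evolution of any state of bounded energy that starts away from the walls follows the kinetic Fokker-Planck equation with specular reflection up to time $(D/h)^{\alpha}$, with an error $O((h/D)^{\alpha})$ in the trace norm outside a thin boundary layer. Here $h$ is the Planck constant and $D$ is the momentum diffusion. We also show that diffraction destroys this correspondence in finite time when $D=O(h)$. Thus the threshold for the Lorentz gas is $D\sim h$, whereas for smooth Hamiltonians it is $D\sim h^{4/3}$. For general piecewise smooth billiards, including the hard sphere gas, we obtain the correspondence for most coherent states when $D\gg h$, and for all the above states when $D\ge h^{\alpha}$.
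\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main results}

\subsection{Introduction}
Let $\Omega\subset\bR^d$, $d\ge2$, be an open set. A quantum particle that is confined to $\Omega$ by hard walls, and whose position is weakly monitored by an environment, obeys the Lindblad equation
\begin{equation}\label{eq1.1}
\partial_t\rho=\cL\rho:=-\frac ih[H,\rho]-\frac{D}{2h^2}\sum_{j=1}^d[x_j,[x_j,\rho]],\qquad H=-\frac{h^2}{2}\Delta .
\end{equation}
Here $\rho$ is the density matrix, $\Delta$ is the Dirichlet Laplacian in $\Omega$, $h$ is the semiclassical parameter, and $D\ge0$ is the strength of the decoherence (see \cite{JZ}). The classical counterpart of Eq.~\eqref{eq1.1} is the kinetic Fokker-Planck equation with specular reflection,
\begin{equation}\label{eq1.2}
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf=\tfrac D2\Delta_vf,&& x\in\Omega,\\
&f(t,q,v)=f\big(t,q,v-2(v\cdot n(q))n(q)\big),&& q\in\partial\Omega,
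\end{aligned}
\end{equation}
where $n(q)$ is the unit normal pointing into $\Omega$.

When $D=0$, the quantum and classical evolutions of a chaotic system can separate at the Ehrenfest time, which is of order $\log(1/h)$. Zurek and Paz \cite{ZP}, among others, argued that weak decoherence keeps them together for much longer. For smooth Hamiltonians on the whole space, this was proved by Hern\'andez, Ranard, and Riedel \cite{HRR1}, \cite{HRR2}. With diffusion in both $x$ and $v$, they obtained an error of order $t(h^2D^{-3/2}+h^{1/2})$, and in \cite{HRR3} they showed that the resulting threshold $D\sim h^{4/3}$ is sharp up to a logarithm. Estimates in the Hilbert-Schmidt and trace norms were given by Galkowski and Zworski \cite{GZ} and by Li \cite{Li}. Smith \cite{Sm} extended these to diffusion in $v$ alone, as in Eq.~\eqref{eq1.2}. His Hilbert-Schmidt estimate also reaches $D\gg h^{4/3}$.

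The constants in all these works depend on derivatives of the Hamiltonian, so the estimates give no information about hard walls. This leaves out standard models of chaos such as the Sinai billiard, the stadium, and the hard sphere gas. For closed billiards, an Egorov theorem holds for fixed times along transversally reflected rays (see \cite{GL}, \cite{ZZ}). Near a tangent ray, however, the derivative of the billiard flow is unbounded and the wave is diffracted. The importance of this effect in Sinai billiards was pointed out in \cite{PSSU}. We are not aware of an earlier long-time estimate for Eq.~\eqref{eq1.1} in a domain with curved walls.

In this paper, we prove such estimates, and we determine the threshold for the Lorentz gas. It is $D\sim h$, and the condition $D\gg h^{4/3}$ is insufficient in every smooth bounded nonconvex domain. The results are stated in Section \ref{sec1.3}, after the notation, and the argument is outlined in Section \ref{sec2}. Sections \ref{sec3} - \ref{sec5} contain the proofs of the upper bounds, and Section \ref{sec6} contains the proof of the lower bound.

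\subsection{Notation}
Throughout the paper, $M\ge1$ is a fixed number.
\begin{itemize}
\item \textit{Geometry.} We write $z=(x,v)$ and $\zeta=(\zeta^x,\zeta^v)$ for points of $\bR^{2d}$, and $B_r(x)$ for open balls, with $B_r=B_r(0)$. We set
$$
\Omega_r=\{x:\dist(x,\Omega^c)>r\},\qquad \chi_r=1_{\Omega_r}.
$$

\item \textit{Norms.} The $L_2$ norm is $\|\cdot\|$, the trace norm is $\|\cdot\|_1$, and the total variation norm is $\|\cdot\|_{TV}$.

\item \textit{Operators.} We put $[\psi]=|\psi\rangle\langle\psi|$, $p=-ih\nabla$, $U_t=e^{ith\Delta/2}$ on $\bR^d$, and
$$
\Theta_\zeta\psi(x)=e^{i\zeta^v\cdot x/h}\psi(x-\zeta^x).
$$
The coherent states are $\varphi_\zeta=\Theta_\zeta\varphi$, where $\varphi=(\pi h)^{-d/4}e^{-|x|^2/(2h)}$.

\item \textit{Phase space densities.} The Wigner function of an operator $\sigma$ is
$$
W_\sigma(x,v)=(2\pi h)^{-d}\int\sigma(x+y/2,x-y/2)e^{-iv\cdot y/h}\,dy,
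$$
and $\Op$ is the inverse of $\sigma\mapsto W_\sigma$. The Husimi measure of $\sigma$ has the density $(2\pi h)^{-d}\langle\varphi_\zeta,\sigma\varphi_\zeta\rangle=W_\sigma*W_{[\varphi]}(\zeta)$. A density matrix is Gaussian if its Wigner function is.

\item \textit{The dynamics without walls.} Let $\mathsf B_t$ be a standard Brownian motion in $\bR^d$, and let $\gamma_t$ be the law of $\xi_t=\sqrt D(\int_0^t\mathsf B_s\,ds,\mathsf B_t)$. It is a centered Gaussian with covariance
$$
\Sigma_t=D\begin{pmatrix}t^3/3&t^2/2\\t^2/2&t\end{pmatrix}\otimes I_d .
$$
By $\pi_t(z,\cdot)$ we denote the translate of $\gamma_t$ by $(x+tv,v)$, and we set
$$
G_t(z)=\Op\pi_t(z,\cdot),\quad \cN_t\sigma=\int\Theta_\zeta\sigma\Theta_\zeta^*\,\gamma_t(d\zeta),\quad S^0_t\sigma=\cN_t(U_t\sigma U_t^*).
$$
Then $S_t^0$ is the solution operator of Eq.~\eqref{eq1.1} in $\bR^d$. It acts on Wigner functions through the kernel $\pi_t$, so that
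\begin{equation}\label{eq1.3}
S^0_sG_t(z)=G_{t+s}(z)=\int G_t(\zeta)\,\pi_s(z,d\zeta).
\end{equation}

\item \textit{Constants.} The letters $N$ and $c$ stand for positive constants whose values may vary. Unless stated otherwise, they and the constants in $O(\cdot)$ depend only on $d$ and $M$.
\end{itemize}

\subsection{Main results}\label{sec1.3}

\begin{definition}[Quantum evolution]
We regard $L_2(\Omega)$ as a subspace of $L_2(\bR^d)$ and set
$$
S_t\sigma=e^{t\cL}(1_\Omega\sigma1_\Omega),\qquad \rho_t=S_t\rho_0 .
$$
If $\Omega$ is bounded, then the operators $x_j$ are bounded, and $e^{t\cL}$ is completely positive and trace preserving. Hence $S_t$ is a contraction in the trace norm, and $S_tS_s=S_{t+s}$.

If $\Omega$ is unbounded, we define $S_t$ with each $x_j$ truncated at the levels $\pm L$, and $\rho_t$ is any weak limit point of $S_t\rho_0$ as $L\to\infty$. For given $h$ and $D$, the wave packets used in each proof are supported in a bounded set. The truncation has no effect on them when $L$ is large, and we will not mention it again.
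\end{definition}

\begin{definition}[Classical evolution]
The process $Z_t=(X_t,V_t)$ has the initial law $\mu_0$ and solves
$$
dX_t=V_t\,dt,\qquad dV_t=\sqrt D\,d\mathsf B_t
$$
while $X_t\in\Omega$. When it hits a smooth point of $\partial\Omega$ transversally, its velocity is reflected specularly. We call this a collision. The process is killed at any other contact with $\Omega^c$, and at an accumulation of collisions. By $\mu_t$ we denote the law of $Z_t$ on the event of survival.
\end{definition}

This is the Langevin process associated with Eq.~\eqref{eq1.2} (see \cite{BJ} for smooth domains). The probability of killing is absorbed in our error terms.

\begin{definition}
A pair $(\rho_0,\mu_0)$ is \emph{admissible} if
\begin{itemize}
\item[--] $\rho_0$ is a density matrix on $L_2(\bR^d)$ with $\Tr(|p|^2\rho_0)\le M$,
\item[--] $\Tr(1_{\Omega_{1/M}\cap B_M}\,\rho_0)\ge1-Mh$,
\item[--] $\mu_0$ is either the Husimi measure of $\rho_0$ or, if $W_{\rho_0}\ge0$, its Wigner function.
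\end{itemize}
\end{definition}

No semiclassical structure is required of $\rho_0$. For example, it may be a superposition of distant wave packets. We compare the two evolutions as in \cite{HRR2}, through an intermediate mixture of Gaussian states.

\begin{definition}
For $r>0$, we set
$$
\sfd_r(\rho,\mu)=\inf_\sigma\big(\|\chi_r(\rho-\sigma)\chi_r\|_1+\|\chi_r(W_\sigma-\mu)\|_{TV}\big),
$$
where $\sigma$ ranges over mixtures of Gaussian density matrices with total weight at most $1$.
\end{definition}

Thus $\sfd_r$ controls every observable supported in $\Omega_r$ that is bounded both as an operator and as a Weyl symbol. In particular, for any Borel set $U\subset\Omega_r$,
\begin{equation}\label{eq1.4}
|\Tr(1_U\rho)-\mu(U\times\bR^d)|\le\sfd_r(\rho,\mu).
\end{equation}

We say that $q\in\partial\Omega$ is \emph{$r$-regular} if there is a smooth function $g$ on $B_r(q)$ such that
\begin{equation}\label{eq1.5}
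\Omega\cap B_r(q)=\{g>0\},\qquad|\nabla g|=1,\qquad|\nabla^jg|\le M,\quad j=2,3,4 .
\end{equation}
Finally, we denote
\begin{equation}\label{eq1.6}
K=(D/h)^{\alpha},\qquad\alpha=10^{-5}/d .
\end{equation}

\subsubsection{The Lorentz gas}

\begin{assumption}\label{assL}
The set $\Omega$ is the complement of a nonempty union of smooth compact convex obstacles. Their mutual distances and all their principal curvatures are at least $1/M$, and every boundary point is $(1/M)$-regular.
\end{assumption}

A periodic configuration of this kind is an unfolded Sinai billiard. We assume neither periodicity nor a finite horizon.

\begin{theorem}[Correspondence for $D\gg h$]\label{thm1}
Let
\begin{itemize}
\item[--] Assumption \ref{assL} hold,
\item[--] $0<h\le D\le1$,
\item[--] $(\rho_0,\mu_0)$ be admissible.
\end{itemize}
Then
\begin{equation}\label{eq1.7}
\sup_{1/K\le t\le K}\sfd_{1/K}(\rho_t,\mu_t)\le N/K,
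\end{equation}
where $N=N(d,M)$.
\end{theorem}

If $D\ge h^{1-\delta}$ with $\delta>0$, the time $K$ is at least a negative power of $h$, which is exponentially longer than the Ehrenfest time. The next theorem shows that the condition $D\gg h$ cannot be relaxed.

\begin{theorem}[Failure for $D=O(h)$]\label{thm2}
Suppose that $\Omega$ has an $r$-regular boundary point $q$, for some $r>0$, such that $\nabla^2g(q)(e,e)>0$ for some tangent vector $e$. Then there exist $z_0\in\Omega\times\bR^d$ and $t,r_0>0$ with the following property.

Let $\rho_0=[\varphi_{z_0}]$, and let $\mu_0$ be its Wigner function or its Husimi measure. For any $\Lambda>0$, there is $\delta>0$ such that, for all sufficiently small $h$ and all $D\in[0,\Lambda h]$, there is an open set $U\subset\Omega_{r_0}$ with
$$
\Tr(1_U\rho_t)-\mu_t(U\times\bR^d)\ge\delta .
$$
In particular, $\sfd_r(\rho_t,\mu_t)\ge\delta$ for all $r\le r_0$.
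\end{theorem}

\begin{remark}
Theorem \ref{thm2} applies to every Lorentz gas, every smooth bounded connected nonconvex domain, and every hard sphere gas in which a binary collision is possible. With Theorem \ref{thm1}, it shows that, in a Lorentz gas, the correspondence holds for all admissible data (and all large $M$) as $h\to0$ if and only if $D/h\to\infty$.

The failure is due to the wall. If $\Omega=\bR^d$ and $\mu_0=W_{\rho_0}$, then $\sfd_r(\rho_t,\mu_t)=0$ for this initial state and all $D\ge0$. We note that the set $U$ depends on $h$.
\end{remark}

\subsubsection{General billiards}

\begin{assumption}\label{assP}
For any $r\in(0,1)$ and in any ball of radius $1$,
\begin{itemize}
\item[--] the $r$-neighborhood of $\partial\Omega$ has measure at most $Mr$,
\item[--] the $r$-neighborhood of the set of boundary points that are not $r$-regular has measure at most $Mr^2$.
\end{itemize}
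\end{assumption}

With a suitable $M$, this holds for smooth bounded domains, polyhedra, the stadium, and the Lorentz gas. It also holds for the configuration space of any number of hard spheres in a rectangular box, because any two of its faces meet transversally.

\begin{theorem}\label{thm3}
Let Assumption \ref{assP} hold, and let $0<h\le D\le1$. Then the following assertions are valid.

$(i)$ If $D\ge h^\alpha$, then \eqref{eq1.7} holds for every admissible pair.

$(ii)$ The estimate \eqref{eq1.7} holds for every admissible pair such that the density of $\mu_0$ is at most $K$.

$(iii)$ Let $\mathcal K\subset\Omega\times\bR^d$ be compact. Let $\rho_0=[\varphi_{z_0}]$, and let $\mu_0$ be its Wigner function or its Husimi measure. Then
$$
\sup_{1/K\le t\le K}\sfd_{1/K}(\rho_t,\mu_t)\le NK^{-1/2}
$$
for all $z_0\in\mathcal K$ outside a set of measure $NK^{-1/2}$, where $N=N(\Omega,\mathcal K)$.
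\end{theorem}

We have not tried to optimize $\alpha$. For a general billiard, we do not know whether $D\gg h$ suffices for every admissible pair.

\section{Method of the proof}\label{sec2}

The natural units of time, length, and velocity for Eq.~\eqref{eq1.1} are
\begin{equation}\label{eq2.1}
\varepsilon=(h/D)^{1/2},\qquad a=(h\varepsilon)^{1/2},\qquad b=a/\varepsilon=(D\varepsilon)^{1/2}.
\end{equation}
In these units $h=D=1$. We use them here and fix a large time $T$.

\begin{enumerate}
\item \textbf{Free flight.} Without walls, the evolution turns every state into a mixture of Gaussian states after a time of order $1$ (see \cite{HZ}, \cite{DK}). In particular, $G_T(z)$ is a density matrix. We approximate $\rho_{t+T}$ by $\bE G_T(Z_t)$ along a sequence of stopping times. By \eqref{eq1.3}, this approximation is exact in free space, so only collisions cause an appreciable error.

\item \textbf{One collision.} Just before a collision, we decompose the state into packets of width $T$. From each packet we subtract a mirror packet, which starts behind the wall and moves along the reflected rays. The difference vanishes on the wall. The collision is so short that decoherence can be ignored while it lasts, and afterwards the whole space theory applies again.

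Reflected packets are a classical tool of geometric optics. For their use outside a convex obstacle, including the removal of nearly tangent packets, see \cite{KVZ}. In our setting, a shallow collision stretches the packet by a factor that is not bounded in terms of $D/h$. We show that this stretching is a linear map composed with a small perturbation of the identity. As a result, the error per collision is $O(T^{-1/2})$, however large the factor is.

\item \textbf{Exceptional paths.} It remains to bound the probability that the classical path meets a corner, is nearly tangent to a wall, or has too many collisions. In general, we use the invariance of the Lebesgue measure. In the Lorentz gas, we use the fact that the noise randomizes each impact parameter on the scale $\sqrt D$ in the original units.

\item \textbf{The lower bound.} When $D=O(h)$, a packet of width $\sqrt h$ stays partly coherent for a time of order $1$. At this scale, a convex wall that is tangent to its path acts as a knife edge. Fresnel diffraction then sends mass of order $1/Y$ to depths greater than $Y\sqrt h$ in the shadow. The classical mass there is $O(e^{-cY^2})$.
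\end{enumerate}

\section{Wave packets in a billiard}\label{sec3}

\subsection{Approximate solutions}

\begin{lemma}\label{lem3.1}
Let $\psi\in C_c^\infty([0,t]\times\bR^d)$ satisfy $\|\psi(s)\|\le1$, and denote
$$
e=\int_0^t\big\|(\partial_s-\tfrac{ih}2\Delta)\psi(s)\big\|\,ds .
$$

$(i)$ If each $\psi(s)$ vanishes on $\partial\Omega$ and is supported in a ball of radius $R$, whose center may depend on $s$, then
$$
\|S_t[\psi(0)]-[1_\Omega\psi(t)]\|_1\le2e+2tDR^2/h^2 .
$$

$(ii)$ If $\dist(\supp\psi(s),\Omega^c)\ge R$ for all $s$, then
$$
\|S_t[\psi(0)]-\cN_t[\psi(t)]\|_1\le2e+N\exp\big(-cR^2/(Dt^3)\big).
$$
\end{lemma}

\begin{proof}
$(i)$ The function $1_\Omega\psi(s)$ belongs to the domain of $H$. The double commutator in \eqref{eq1.1} does not change if we subtract the center of the ball from $x$. Hence
$$
\|(\partial_s-\cL)[1_\Omega\psi]\|_1\le2\|(\partial_s-\tfrac{ih}2\Delta)\psi\|+2DR^2/h^2,
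$$
and the assertion follows from Duhamel's formula.

$(ii)$ For $\zeta=(y,\eta)$ with $|y|<R$, the operator $F(s,\zeta)=[\Theta_\zeta\psi(s)]$ has the kernel
$$
e^{i\eta\cdot(x-x')/h}\,\psi(s,x-y)\overline{\psi(s,x'-y)},
$$
which is supported in $\Omega\times\Omega$. Differentiating this kernel, we get
$$
\big\|(\partial_s+\eta\cdot\nabla_y+\tfrac D2\Delta_\eta-\cL)F\big\|_1\le2\|(\partial_s-\tfrac{ih}2\Delta)\psi\| .
$$
The operator $\eta\cdot\nabla_y+\frac D2\Delta_\eta$ generates $\xi_s$. Let $\theta$ be the minimum of $t$ and the first time when $|\xi^x_s|=R/2$. We apply It\^o's formula to $\Tr(O\,S_{t-s}F(s,\xi_s))$, where $O$ is any bounded operator, and obtain
$$
\|\bE S_{t-\theta}F(\theta,\xi_\theta)-S_t[\psi(0)]\|_1\le2e .
$$
The expectation differs from $\cN_t[\psi(t)]=\bE F(t,\xi_t)$ by at most $2\bP(\theta<t)$, which has the stated Gaussian bound.
\end{proof}

\begin{lemma}\label{lem3.2}
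Let $h=D=1$ and $t\ge T$, where $T$ is large depending on $d$.

$(i)$ The operator $G_t(z)$ is a mixture of coherent states, and
$$
\|G_t(z)-G_t(z')\|_1\le N\big(T^{-3/2}|x-x'|+T^{-1/2}|v-v'|\big).
$$

$(ii)$ Let $\psi\in C_c^\infty(\bR^d)$, $\|\psi\|=1$, and let $\bu:\bR^d\to\bR^d$ be Lipschitz. If $m$ is the image of $|\psi|^2dx$ under $x\mapsto(x,\bu(x))$, then
$$
\|\cN_t[\psi]-\Op(m*\gamma_t)\|_1\le NT^{-1/2}\big(1+\Lip\bu+\|(p-\bu)\psi\|\big).
$$

$(iii)$ If $t\le4T$ and $\dist(x+sv,\Omega^c)\ge T^2$ for $0\le s\le t$, then
$$
\|S_{t-T}G_T(z)-G_t(z)\|_1\le Ne^{-cT}.
$$
\end{lemma}

\begin{proof}
Let $\gamma=W_{[\varphi]}$, which is the centered Gaussian with covariance $I/2$. For any finite signed measure $m'$, we have $\Op(m'*\gamma)=\int[\varphi_\zeta]\,m'(d\zeta)$, and hence
\begin{equation}\label{eq3.1}
\|\Op(m'*\gamma)\|_1\le\|m'\|_{TV}.
\end{equation}
We also have $\Sigma_t-I\ge c\,\mathrm{diag}(t^3I_d,tI_d)$.

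$(i)$ The operator $G_t(z)$ is the average of $[\varphi_\zeta]$ over the Gaussian with mean $(x+tv,v)$ and covariance $\Sigma_t-I/2$. The estimate follows from \eqref{eq3.1} and the total variation bound for two translates of a Gaussian.

$(ii)$ We write $\gamma_t=\gamma*\gamma*\gamma'$, where $\gamma'$ has the covariance $\Sigma_t-I\ge cT$. Let $\mathsf H$ be the Husimi measure of $[\psi]$. By \eqref{eq3.1}, the norm in question is at most
$$
\|(\mathsf H-m*\gamma)*\gamma'\|_{TV}\le NT^{-1/2}\,\mathcal W_1(\mathsf H,m*\gamma),
$$
where $\mathcal W_1$ is the Wasserstein distance. By Plancherel's theorem,
\begin{align*}
\int|v-\bu(x)|^2\,d\mathsf H&=\int\big\|(p-\bu(x))\big(\varphi(\cdot-x)\psi\big)\big\|^2dx\\
&\le N\big(1+\Lip\bu+\|(p-\bu)\psi\|\big)^2 .
\end{align*}
This bounds the distance from $\mathsf H$ to its image under $(x,v)\mapsto(x,\bu(x))$. The $x$-marginal of $\mathsf H$ is $|\psi|^2*|\varphi|^2$, so this image is within $N(1+\Lip\bu)$ of $m$. Finally, $\mathcal W_1(m,m*\gamma)\le N$.

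$(iii)$ We decompose $G_T(z)$ as in $(i)$. Outside a set of weight $Ne^{-cT}$, the point $\zeta$ satisfies
$$
|\zeta^x+s\zeta^v-x-(T+s)v|\le T^2/4,\qquad0\le s\le3T .
$$
The function $U_s\varphi_\zeta$ is a Gaussian of width $O(T)$ centered at $\zeta^x+s\zeta^v$. We multiply it by a cutoff function of radius $T^2/4$ that moves with this center. Both the change in the function and the resulting number $e$ are $O(e^{-cT})$. The assertion now follows from Lemma \ref{lem3.1} $(ii)$ with $R=T^2/2$ and from \eqref{eq1.3}.
\end{proof}

\subsection{The mirror packet}\label{sec3.2}

In this subsection $h=1$, and $c_0=c_0(d)>0$ is a small constant. We are given positive numbers $\beta,\nu,w,\ell,t_1$, and we set $\kappa=\beta\nu^2$. We assume that
\begin{itemize}
\item[--] $g$ is smooth on $B_{2\nu\ell}$, $g(0)=0$, $|\nabla g|=1$, and $|\nabla^jg|\le\beta^{j-1}$ for $j=2,3,4$,
\item[--] $|v|\le\nu$ and $u:=-v\cdot n_0>0$, where $n_0=\nabla g(0)$,
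\item[--] $10w/u\le\ell\le c_0u/\kappa$,
\item[--] $\ell\le t_1\le c_0/(\beta\nu)$, and either $\nabla^2g(0)(v,v)\ge0$ or $t_1\le c_0u/\kappa$.
\end{itemize}

On $B_{2\nu\ell}$ we have $\nu|\nabla g-n_0|\le2c_0u$. Therefore, for $|y|\le2w$, the ray $y+tv$, $|t|\le\ell$, meets the wall $\{g=0\}$ at exactly one time $\vartheta(y)$, and $|\vartheta(y)|\le3w/u$. We denote the point of incidence, the jump of the velocity, and the reflected ray by
\begin{gather*}
q(y)=y+\vartheta(y)v,\qquad\omega(y)=-2\big(v\cdot\nabla g(q(y))\big)\nabla g(q(y)),\\
\cX(t,y)=q(y)+(t-\vartheta(y))(v+\omega(y)).
\end{gather*}
The reflected ray is defined for $t<\vartheta(y)$ as well, when it is behind the wall.

In Appendix \ref{appA}, we verify that for $t\in[-\ell,t_1]$ and $|y|\le2w$,
\begin{equation}\label{eq3.2}
\begin{gathered}
\cX(t,y)=\cX(t,0)+L_tY_t(y),\qquad\|L_t^{-1}\|\le2,\\
|\nabla^j(Y_t-\mathrm{id})|\le Nc_0w^{1-j}\quad(j\le3),\qquad|\nabla(\vartheta\omega)|\le N,\qquad|\omega-2un_0|\le u,
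\end{gathered}
\end{equation}
where $L_t$ is a matrix and $N=N(d)$. No upper bound for $L_t$ is claimed. In particular, $\cX(t,\cdot)$ is a diffeomorphism of $B_{2w}$ onto its image.

For $A\in C_c^\infty(B_w)$, we define the incident and mirror packets by
\begin{align*}
\pin(t,y+tv)&=A(y)\,e^{i(v\cdot y+|v|^2t/2)},\\
\pre(t,\cX(t,y))&=A(y)\,|\det\nabla_y\cX(t,y)|^{-1/2}\,e^{i(v\cdot y+|v|^2t/2)},
\end{align*}
and extend them by zero. Both have the norm $\|A\|$.

\begin{lemma}\label{lem3.3}
Under the above assumptions, the following assertions hold with $N=N(d)$.

$(i)$ For $|t|\le\ell$, one has $\pin=\pre$ on $\{g=0\}$.

$(ii)$ For $t\in[-\ell,t_1]$, both packets satisfy $\|(\partial_t-\frac i2\Delta)\psi\|\le N\|\nabla^2A\|$.

$(iii)$ For $t\in(0,t_1]$, there is $\bu:\bR^d\to\bR^d$ such that $\bu(\cX(t,y))=v+\omega(y)$ for $|y|\le w$, and
$$
\Lip\bu\le N/t,\qquad\|(p-\bu)\pre(t)\|\le N\|\nabla A\| .
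$$
\end{lemma}

\begin{proof}
$(i)$ For $|t|\le\ell$, the function $g$ is strictly decreasing along the incident rays and strictly increasing along the reflected ones. Hence a point of the wall that lies in the support of either packet at time $t$ is of the form $q(y)$ with $t=\vartheta(y)$. Let $n$ be the normal at this point. Then $\nabla\vartheta=-n/(v\cdot n)$, so that
$$
\nabla_y\cX=I-\omega\otimes\nabla\vartheta=I-2n\otimes n .
$$
The determinant of this matrix is $-1$, and the two packets coincide there.

$(ii)$ For $\pin$ the residual has the norm $\frac12\|\Delta A\|$. We write $\pre=A_1e^{i\phi}$, where $\phi(t,\cX(t,y))=v\cdot y+|v|^2t/2$. Let $v'=v+\omega$. Since $|v'|=|v|$ and $\partial_{y_j}q$ is orthogonal to $\omega$,
$$
v'\cdot\partial_{y_j}\cX=v\cdot\partial_{y_j}q-|v|^2\partial_{y_j}\vartheta=v_j .
$$
Thus $\nabla\phi(t,\cX)=v'$, and then $\partial_t\phi+\frac12|\nabla\phi|^2=0$. By its definition, $A_1$ solves the transport equation $\partial_tA_1+\nabla\phi\cdot\nabla A_1+\frac12A_1\Delta\phi=0$. Consequently,
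$$
(\partial_t-\tfrac i2\Delta)\pre=-\tfrac i2e^{i\phi}\Delta A_1,\qquad(p-\nabla\phi)\pre=-ie^{i\phi}\nabla A_1 .
$$
By \eqref{eq3.2},
$$
A_1(x)=|\det L_t|^{-1/2}A_2\big(L_t^{-1}(x-\cX(t,0))\big),\quad A_2=\big(A\,|\det\nabla Y_t|^{-1/2}\big)\circ Y_t^{-1}.
$$
Using \eqref{eq3.2} again and the Poincar\'e inequality, we get for $j=1,2$
\begin{equation}\label{eq3.3}
\|\nabla^jA_1\|\le N\|\nabla^jA_2\|\le N\sum_{k\le j}w^{k-j}\|\nabla^kA\|\le N\|\nabla^jA\| .
\end{equation}

$(iii)$ We have $t\omega(y)=\cX(t,y)-tv-y+\vartheta(y)\omega(y)$. By \eqref{eq3.2}, the right-hand side is a Lipschitz function of $\cX(t,y)$ with a constant $N$. We take for $\bu$ a Lipschitz extension of $\nabla\phi(t,\cdot)$ and use \eqref{eq3.3} with $j=1$.
\end{proof}

\section{Reduction to an estimate for the classical process}\label{sec4}

In this and the next section, $0<h\le D\le1$. Since $\sfd_r\le2$, we may assume that $D/h$ is large. With $\varepsilon$ from \eqref{eq2.1}, we set
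\begin{equation}\label{eq4.1}
T=\varepsilon^{-1/100},\qquad\tau=T\varepsilon,\qquad\text{so that}\quad T^{1/4}=K^{125d}.
\end{equation}
Note that $\sqrt h=\sqrt D\,\varepsilon\le\tau$.

\begin{definition}\label{defgood}
A point $z=(x,v)$ is \emph{good} if $|x|\le2K^2$, $|v|\le K$, and every $q\in\partial\Omega$ within distance $\sqrt h$ of the segment $x+[0,4\tau]v$ is $40K\tau$-regular and satisfies one of the conditions
\begin{itemize}
\item[--] $|v\cdot n(q)|\ge\varepsilon^{1/4}$,
\item[--] $|v\cdot n(q)|\ge(D\varepsilon)^{1/4}$, and the function $g$ in \eqref{eq1.5} is convex.
\end{itemize}
By $\cE$ we denote the event that either $Z_{j\tau}$ is defined and not good for some integer $j\in[0,K/\tau]$, or more than $T^{1/4}$ of the intervals $[j\tau,(j+1)\tau)\subset[0,K]$ contain a collision.
\end{definition}

\begin{proposition}\label{prop4}
For any open set $\Omega$ and any admissible pair,
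$$
\sup_{1/K\le t\le K}\sfd_{1/K}(\rho_t,\mu_t)\le N\big(K^{-1}+\bP(\cE)\big).
$$
\end{proposition}

\subsection{One step of the approximation}
In this subsection, we use the units \eqref{eq2.1}. Then $h=D=1$, and the time $\tau$ becomes $T$. We set
$$
\nu=K/b,\qquad\beta=Ma,\qquad\kappa=\beta\nu^2=MK^2\varepsilon/b .
$$
Let $z$ be good, and let $q\in\partial\Omega$ be within distance $2T^2$ of $x+[0,4T]v$. Since $2T^2\le\sqrt h/a=\varepsilon^{-1/2}$, Definition \ref{defgood} applies to $q$. Hence $|v|\le\nu$, and $\Omega=\{g>0\}$ in $B_{40\nu T}(q)$, where $|\nabla g|=1$ and $|\nabla^jg|\le\beta^{j-1}$. The normal speed $u=|v\cdot n(q)|$ is at least $b^{-1/2}\ge\varepsilon^{-1/4}$, and it is at least $\varepsilon^{1/4}/b$ if $g$ is not convex. It follows that
\begin{equation}\label{eq4.2}
\begin{gathered}
u\ge T^{20},\qquad\beta\nu\le T^{-20},\qquad\kappa\le T^{-20}u^2,\\
\text{and either $g$ is convex or }\kappa\le T^{-20}u .
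\end{gathered}
\end{equation}

We call $z$ \emph{clear} if $\dist(x+tv,\Omega^c)\ge T^2$ for $0\le t\le3T$. A clear point is \emph{free} if $\dist(x+tv,\Omega^c)>2T^2$ for $T\le t\le4T$, and \emph{colliding} otherwise. We put
$$
\big(k(z),\,\delta(z),\,\sigma_t(z)\big)=
\begin{cases}(1,\ e^{-cT},\ G_t(z))&\text{if $z$ is free},\\(6,\ T^{-1/2},\ 0)&\text{if $z$ is colliding}.\end{cases}
$$
The symbols $\bP_z$, $\bE_z$ refer to the process started from $z$, and $G_T(Z_t)=0$ after killing.

\begin{lemma}\label{lem4}
Let $z$ be clear and good, and let $k=k(z)$. Then the following assertions hold.

$(i)$ With $\bP_z$-probability at least $1-Ne^{-cT}$, the point $Z_{kT}$ is defined and clear, and, if $z$ is colliding, there is a collision in $(0,kT)$.

$(ii)$ One has $\|S_{kT}G_T(z)-\bE_zG_T(Z_{kT})\|_1\le N\delta(z)$.

$(iii)$ For $T\le t\le(k+1)T$ and $r\ge20\nu T$,
$$
\|\chi_r(S_{t-T}G_T(z)-\sigma_t(z))\chi_r\|_1+\|\chi_r(W_{\sigma_t(z)}-\bP_z(Z_t\in\cdot))\|_{TV}\le N\delta(z).
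$$
\end{lemma}

\begin{proof}
With probability at least $1-Ne^{-cT}$, we have
\begin{equation}\label{eq4.3}
|\mathsf B_t|\le T/20,\qquad0\le t\le7T .
\end{equation}
If $z$ is free and \eqref{eq4.3} holds, then there is no collision up to time $2T$, and $Z_T$ is clear. In this case, the lemma follows from Lemma \ref{lem3.2} $(iii)$ and \eqref{eq1.3}. From now on, $z$ is colliding.

\textbf{Step 1: geometry of the collision.}
Let $t_*$ be the first time in $[T,4T]$ when $\dist(x+tv,\Omega^c)\le2T^2$. This distance is at least $T^2$ on $[0,t_*]$. Let $q$ be a boundary point nearest to $x+t_*v$, and let $g$ and $u$ be as in \eqref{eq4.2}. We set
$$
\ell=T^3/u\le T^{-17},\qquad t_\pm=t_*\pm\ell .
$$
By \eqref{eq4.2},
\begin{equation}\label{eq4.4}
\nu|\nabla g-n(q)|\le4\kappa\ell\le4T^{-17}u\quad\text{in }B_{4\nu\ell}(q).
\end{equation}
Thus $g(x+tv)$ is monotone on $[t_-,t_+]$ and changes by about $T^3$ on each half of this interval. It is positive at $t_-$ and lies in $(0,2T^2]$ at $t_*$. Therefore, $v\cdot n(q)=-u$ and $g(x+t_+v)<0$. Since $z$ is clear, $t_+>3T$.

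For $j=1,2$, denote
$$
Q_j=\{\zeta:|\zeta^x-x-t_-v|\le jT^2,\ |\zeta^v-v|\le T\}.
$$
Consider a trajectory that starts from $\zeta\in Q_2$ at time $t_-$ and is driven by a continuous path with
\begin{equation}\label{eq4.5}
|\mathsf B_t-\mathsf B_{t_-}|\le1,\qquad t_-\le t\le t_+ .
\end{equation}
Until time $t_+$ or a second collision, it stays in $B_{4\nu\ell}(q)$. Initially, $g=T^3(1+O(1/T))$. By \eqref{eq4.4}, the derivative of $g$ along the trajectory is $-u(1+O(1/T))$ before the first collision and $u(1+O(1/T))$ after it. Hence there is exactly one collision in $[t_-,t_+]$. It occurs at a time $t_*+O(\ell/T)$, and $g\ge T^3/2$ at time $t_+$.

We continue the trajectory after $t_+$ as a straight line. The second derivative of $g$ along this line is at least $-4\kappa$, and it is nonnegative if $g$ is convex. By the last condition in \eqref{eq4.2}, $g$ keeps increasing up to time $9T$. Thus, for $t_+\le t\le9T$,
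\begin{equation}\label{eq4.6}
\text{the line stays in $B_{10\nu T}(q)$, at distance at least $T^3/2$ from $\Omega^c$.}
\end{equation}

Let $\cB\zeta$ be the state at time $t_+$ when the driving path is constant. We claim that, for any path satisfying \eqref{eq4.5},
\begin{equation}\label{eq4.7}
|Z_{t_+}-\cB\zeta|\le N .
\end{equation}
Indeed, the two unreflected trajectories are within $2\ell$ of each other. So the collision times differ by $O(\ell/u)$, the collision points by $O(\nu\ell/u)$, and the jumps of the velocity by $O(1+\kappa\ell/u)=O(1)$. The jumps themselves are $O(u)$. Hence the final velocities differ by $O(1)$ and the final positions by $O(\ell)$.

\textbf{Step 2: the classical process.}
With probability at least $1-Ne^{-cT}$, both \eqref{eq4.3} and \eqref{eq4.5} hold. On this event, there is no collision before $t_-$, and $Z_{t_-}\in Q_1$. Moreover, the path on $[t_+,7T]$ and the segment $X_{6T}+[0,3T]V_{6T}$ are within $T^2$ of the line in \eqref{eq4.6}. This proves $(i)$ and the bound for the second term in $(iii)$.

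Denote
$$
F(\zeta)=1_{Q_2}(\zeta)\,G_{7T-t_+}(\cB\zeta),\qquad\pi=\pi_{t_-}(z,\cdot).
$$
By the Markov property at time $t_+$ and \eqref{eq1.3}, the operator $\bE_zG_T(Z_{6T})$ is within $Ne^{-cT}$ of $\bE_zG_{7T-t_+}(Z_{t_+})$. Then \eqref{eq4.7} and Lemma \ref{lem3.2} $(i)$ give
\begin{equation}\label{eq4.8}
\Big\|\bE_zG_T(Z_{6T})-\int F\,d\pi\Big\|_1\le NT^{-1/2}.
\end{equation}

\textbf{Step 3: the quantum evolution.}
We write $\approx$ for equality up to $NT^{-1/2}$ in the trace norm. Fix $A_0\in C_c^\infty(B_1)$ with $\|A_0\|=1$, and set $A(y)=T^{-d/2}A_0(y/T)$. By Lemma \ref{lem3.2}, where we use $(ii)$ with $\bu\equiv v$,
\begin{equation}\label{eq4.9}
\begin{aligned}
S_{t_--T}G_T(z)\approx G_{t_-}(z)&\approx\int G_{t_-}(x+y,v)|A(y)|^2dy\\
&\approx\cN_{t_-}[\Theta_{(x+t_-v,v)}A]\approx\int_{Q_1}[\Theta_\zeta A]\,\pi(d\zeta).
\end{aligned}
\end{equation}

Fix $\zeta\in Q_1$. We apply the construction of Section \ref{sec3.2} to the velocity $\zeta^v$, taking the collision of the ray issued from $\zeta$ as the origin of space and time. We use $w=T$, $t_1=5T$, and $2\nu$, $2\ell$ in place of $\nu$, $\ell$. The assumptions hold by \eqref{eq4.2} and Step 1. We keep the present time variable for the resulting packets.

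Up to a constant phase, $\pin(t_-)=\Theta_\zeta A$. On $[t_-,t_+]$, the function $\pin-\pre$ vanishes on $\partial\Omega$ and is supported in a ball of radius $O(T+u\ell)=O(T^3)$. Its restriction to $\Omega$ equals $\pin$ at time $t_-$ and $-\pre$ at time $t_+$. By Lemmas \ref{lem3.1} $(i)$ and \ref{lem3.3} $(ii)$,
$$
\|S_{2\ell}[\Theta_\zeta A]-[\pre(t_+)]\|_1\le N\ell(T^{-2}+T^6)\le NT^{-11}.
$$
On $[t_+,7T]$, the support of $\pre$ consists of lines that satisfy \eqref{eq4.6}. We apply Lemma \ref{lem3.1} $(ii)$ with $e\le N/T$, and then Lemmas \ref{lem3.2} $(ii)$ and \ref{lem3.3} $(iii)$. This yields
$$
S_{7T-t_+}[\pre(t_+)]\approx\cN_{7T-t_+}[\pre(7T)]\approx\int F\big(\zeta+(y,0)\big)|A(y)|^2dy .
$$
A translation by $(y,0)$ with $|y|\le T$ changes $\pi$ by at most $NT^{-1/2}$ in total variation. Therefore, by \eqref{eq4.9},
$$
S_{6T}G_T(z)\approx\int F\,d\pi .
$$
Together with \eqref{eq4.8}, this proves $(ii)$.

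Finally, we may stop the above construction at any time $t\in[T,7T]$. It shows that $S_{t-T}G_T(z)$ is within $NT^{-1/2}$ of an operator supported in $B_{20\nu T}(q)$. For $t\le t_-$, we use here the Gaussian decay of $G_t(z)$. This bounds the first term in $(iii)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop4}}

\textbf{Step 1: the initial layer.}
In this step, we use the original units. Fix a multiple $t_0$ of $\tau$ in $[K^{-2},2K^{-2}]$. Let $\cA$ be the event that $X_0\in\Omega_{1/(2M)}\cap B_{2M}$ and $|V_t|\le K$ as long as $t\le K$ and the process is alive. Reflections preserve the speed, so $|V_t|^2-dDt$ is a local martingale. By admissibility and Doob's inequality,
\begin{equation}\label{eq4.10}
\bP(\cA^c)\le Nh+N(1+K)/K^2\le N/K .
\end{equation}
On $\cA$, there is no collision up to time $t_0$, and $Z_s$ is good and clear for all $s\le t_0$.

Let $s_0=t_0+\tau$, and write $\rho_0=\sum\lambda_j[\psi_j]$ with $\|\psi_j\|=1$. Take $\chi\in C_c^\infty(\Omega_{1/(2M)})$ with $0\le\chi\le1$, $\chi=1$ on $\Omega_{1/M}\cap B_M$, and $\|\chi\|_{C^2}\le N$. After an approximation in $H^1$, we may apply Lemma \ref{lem3.1} $(ii)$ to $\chi U_s\psi_j$, $0\le s\le s_0$, with $e\le Ns_0(1+\|p\psi_j\|)$. By Duhamel's formula,
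$$
\|\chi U_{s_0}\psi_j-U_{s_0}\psi_j\|\le e+\|(1-\chi)\psi_j\| .
$$
Summing in $j$, we get
$$
\|S_{s_0}\rho_0-S^0_{s_0}\rho_0\|_1\le N(s_0+\sqrt h)\le N/K .
$$

If $\mu_0=W_{\rho_0}$, then $S^0_{s_0}\rho_0=\int G_{s_0}\,d\mu_0$. If $\mu_0$ is the Husimi measure, this integral is obtained from $S^0_{s_0}\rho_0$ by convolving $\gamma_{s_0}$ with a centered Gaussian of covariance $O(h)$. This changes $\gamma_{s_0}$ by at most $N(h/(Ds_0^3))^{1/2}\le N\varepsilon K^3$ in total variation. In both cases, \eqref{eq1.3} and \eqref{eq4.10} imply
\begin{equation}\label{eq4.11}
\|S_{t_0+\tau}\rho_0-\bE G_\tau(Z_{t_0})\|_1\le N/K .
\end{equation}

\textbf{Step 2: iteration.}
Fix $t\in[1/K,K]$. We define stopping times by $t_{j+1}=t_j+k(Z_{t_j})\tau$. We stop at the first index $J$ at which one of the following occurs:
\begin{itemize}
\item[(a)] $Z_{t_J}$ is undefined, not clear, or not good, or more than $T^{1/4}$ of the points $Z_{t_j}$, $j<J$, are colliding,
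\item[(b)] case (a) does not occur, and $t_{J+1}>t-\tau$.
\end{itemize}
Then $t_J\le t-\tau$ and $J\le K/\tau\le T^{100}$. By \eqref{eq4.10} and Lemma \ref{lem4} $(i)$,
\begin{equation}\label{eq4.12}
\bP(\text{case (a)})\le\bP(\cE)+N/K+NT^{100}e^{-cT}.
\end{equation}

Denote $P_j=S_{t-\tau-t_j}G_\tau(Z_{t_j})$. By the Markov property, Lemma \ref{lem4} $(ii)$, and the contractivity of $S_s$,
\begin{equation}\label{eq4.13}
\|\bE P_0-\bE P_J\|_1\le N\,\bE\sum_{j<J}\delta(Z_{t_j})\le N\big(T^{100}e^{-cT}+T^{-1/4}\big).
\end{equation}
We choose
$$
\sigma=\bE\big(1_{\text{case (b)}}\,\sigma_{t-t_J}(Z_{t_J})\big),
$$
which is a mixture of Gaussian states. In case (b), Lemma \ref{lem4} $(iii)$ applies to the point $Z_{t_J}$ and the time $t-t_J$, because $20K\tau\le1/K$. Also, $\mu_t$ is the expectation of the law at time $t-t_J$ of the process started from $Z_{t_J}$. Hence
$$
\|\chi_{1/K}(\bE P_J-\sigma)\chi_{1/K}\|_1+\|\chi_{1/K}(W_\sigma-\mu_t)\|_{TV}\le NT^{-1/2}+2\bP(\text{case (a)}).
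$$
By \eqref{eq4.11}, $\|S_t\rho_0-\bE P_0\|_1\le N/K$. Combining these bounds with \eqref{eq4.12} and \eqref{eq4.13}, we obtain the proposition. \qed

\section{Proofs of the upper bounds}\label{sec5}

We return to the original units.

\subsection{Proof of Theorem \ref{thm3}}

\begin{lemma}\label{lem5.1}
Let Assumption \ref{assP} hold, and let $(\rho_0,\mu_0)$ be admissible. If $D\ge K^{-100}$, or if the density of $\mu_0$ is at most $K$, then $\bP(\cE)\le N/K$.
\end{lemma}

\begin{proof}
By \eqref{eq4.10}, it suffices to estimate $\bP(\cE\cap\cA)$, and only times $t\ge t_0$ matter. The density of $\gamma_{t_0}$ is at most $N(Dt_0^2)^{-d}$. By Lemma \ref{lemB}, in both cases
\begin{equation}\label{eq5.1}
\bP(\cA,\ Z_t\in E)\le NK^{104d}|E|,\qquad t\ge t_0,
\end{equation}
for any Borel set $E\subset\bR^{2d}$.

Let $r=40K\tau$, and let $(x,v)$ be a point with $|x|\le2K^2$ and $|v|\le K$ that is not good. Then $\dist(x,\partial\Omega)\le5K\tau$, and there are two possibilities. The first is that $x$ is within $r$ of a boundary point that is not $r$-regular. Otherwise, all boundary points within $5K\tau$ of $x$ are $r$-regular, and their normals differ by $O(K\tau)$. Then $v$ lies in a slab that depends on $x$ and has width $O(\varepsilon^{1/4}+K^2\tau)=O(\varepsilon^{1/4})$.

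By Assumption \ref{assP}, the set of all such points has measure at most $NK^{3d}(r^2+r\varepsilon^{1/4})$. We sum \eqref{eq5.1} over $O(K/\tau)$ values of $j$. The probability that $\cA$ occurs and some $Z_{j\tau}$ is not good is therefore at most $NK^{107d+3}\varepsilon^{1/4}$.

On $\cA$, a collision in $[j\tau,(j+1)\tau)$ implies $\dist(X_{j\tau},\partial\Omega)\le K\tau$. By \eqref{eq5.1}, the expected number of such intervals on $\cA$ is at most $NK^{107d+2}$. The lemma now follows from Chebyshev's inequality and \eqref{eq4.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $D\ge h^\alpha$, then $D/h\ge h^{-1/2}$, and so $D\ge K^{-2}$. Thus $(i)$ and $(ii)$ follow from Proposition \ref{prop4} and Lemma \ref{lem5.1}.

To prove $(iii)$, we may assume that $|\mathcal K|>0$. We increase $M$ so that the coherent states centered in $\mathcal K$ are admissible. Their average over $z_0\in\mathcal K$ is also admissible, and its classical density is at most $1/|\mathcal K|$. Since $\bP(\cE)$ is linear in $\mu_0$, Lemma \ref{lem5.1} shows that its average over $z_0$ is at most $N/K$. Hence $\bP(\cE)\le K^{-1/2}$ outside a set of measure $NK^{-1/2}$, and we apply Proposition \ref{prop4}.
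\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

For small $D$, the bound \eqref{eq5.1} is not available, and we use the following lemma instead. It relies on two known facts.
\begin{itemize}
\item[--] By Blaschke's rolling theorem (see Section 3.2 of \cite{Sch}), an obstacle whose principal curvatures are at least $1/M$ lies in the closed ball of radius $M$ centered at $q-Mn(q)$, for any of its boundary points $q$.
\item[--] The standard Gaussian perimeter of convex sets in $\bR^d$ is bounded by a constant $N(d)$ (see \cite{Ba}). By the coarea formula, the $\eta$-neighborhood of the boundary of a convex set then has Gaussian measure at most $N\eta$.
\end{itemize}

\begin{lemma}\label{lem5.2}
Let
\begin{itemize}
\item[--] Assumption \ref{assL} hold,
\item[--] $\delta>0$ be small depending on $d$ and $M$, and $0<D\le\delta^4$,
\item[--] $X_0\in\Omega_{1/(2M)}$ and $|V_0|=1$.
\end{itemize}
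Then, with probability at least $1-N\delta^{1/12}$, the following holds on $[0,\delta^{-1/6}]$. The process survives, its speed lies in $[1/2,2]$, it has at most $N\delta^{-1/6}$ collisions, and
\begin{equation}\label{eq5.2}
|V_t\cdot n(q)|\ge D^{1/4}\delta
\end{equation}
whenever $q\in\partial\Omega$ is within distance $D^{1/2}\delta^2$ of $X_t+[0,\delta]V_t$.
\end{lemma}

\begin{proof}
Denote $\eta=D^{1/2}\delta^{5/4}$, $r_0=1/(3M)$, and $s_1=r_0/8$.

\textbf{Step 1: exceptional events.}
By Doob's inequality and Gaussian tail bounds, we may discard an event of probability $N\delta^{1/2}$ and assume that the speed stays in $[1/2,2]$ and
\begin{equation}\label{eq5.3}
|\mathsf B_t|\le\delta^{-1/3},\qquad|\mathsf B_t-\mathsf B_{j\delta}|\le\delta^{1/3}\quad\text{for }j\delta\le t\le(j+1)\delta .
\end{equation}
Then, on any interval without collisions, the velocity changes by at most
\begin{equation}\label{eq5.4}
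2D^{1/2}\delta^{-1/3}\le2\delta^{1/24}\sqrt\eta .
\end{equation}

For $j\delta\ge s_1$, let $\cE_j$ be the following event. There is no collision in $[j\delta-s_1,j\delta]$, and $X_{j\delta}$ is within $\eta$ of the boundary of the convex cylinder $O+\bR V_{j\delta}$ for some obstacle $O$ at distance at most $1$ from $X_{j\delta-s_1}$. There are at most $N$ such obstacles. For the process without walls started from $Z_{j\delta-s_1}$, the conditional law of $X_{j\delta}$ given $V_{j\delta}$ is Gaussian with covariance $(Ds_1^3/12)I_d$. Hence
$$
\bP(\cE_j)\le N\eta D^{-1/2}=N\delta^{5/4}.
$$
We discard the $O(\delta^{-7/6})$ events $\cE_j$, at a total cost of $N\delta^{1/12}$.

By a \emph{visit} to an obstacle $O$, we mean a maximal time interval on which $\dist(X_t,O)<r_0$. Visits to different obstacles are disjoint, and $t=0$ belongs to none of them. If $t$ and $q$ are as in \eqref{eq5.2}, then $t$ belongs to a visit to the obstacle $O$ containing $q$. Moreover, this visit has already lasted at least $r_0/4$, because $\dist(X_t,O)\le3\delta$.

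\textbf{Step 2: up to the first collision of a visit.}
Suppose that $t$ is not later than the first contact with $O$ in this visit. At the contact, we take the incoming velocity. Let $j\delta<t\le(j+1)\delta$. There is no collision in $[j\delta-s_1,t)$. By \eqref{eq5.3}, the point $q$ is within $3D^{1/2}\delta^{4/3}\le\eta/2$ of the line $X_{j\delta}+\bR V_{j\delta}$.

Since $\cE_j$ does not occur, this line lies inside $O+\bR V_{j\delta}$ at depth at least $\eta$. By Blaschke's theorem, its distance from $q-Mn(q)$ is at most $M-\eta$. With $e=V_{j\delta}/|V_{j\delta}|$, we obtain
$$
M\sqrt{1-(e\cdot n(q))^2}\le M-\eta/2 .
$$
Together with \eqref{eq5.4}, this gives $|V_t\cdot n(q)|\ge c_1\sqrt\eta$, where $c_1=c_1(M)>0$. In particular, the first contact is transversal.

\textbf{Step 3: after the first collision.}
Let the collision occur at time $t'$ and at the point $q'$. By Step 2 and \eqref{eq5.4}, we have $V_t\cdot n(q')\ge c_1\sqrt\eta/2$ until the next collision. The obstacle lies in $\{y:(y-q')\cdot n(q')\le0\}$, so this visit contains no other collision. A visit with a collision lasts at least $r_0/4$. This proves the survival and the bound for the number of collisions.

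Now let $t\ge t'$ belong to the same visit, and let $q\in\partial O$ be within $D^{1/2}\delta^2$ of $X_t+sV_t$, where $0\le s\le\delta$. Comparing the components along $n(q')$, we get
$$
c_1\sqrt\eta\,(t+s-t')/2\le D^{1/2}\delta^2 .
$$
Hence $|q-q'|\le N\delta^{3/4}\sqrt\eta$, and the same bound holds for $|n(q)-n(q')|$. Thus $V_t\cdot n(q)\ge c_1\sqrt\eta/4$. Since $\sqrt\eta=D^{1/4}\delta^{5/8}$, the estimate \eqref{eq5.2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
After increasing $M$, Assumption \ref{assP} holds. By Proposition \ref{prop4} and Lemma \ref{lem5.1}, it suffices to prove $\bP(\cE)\le N/K$ when $D\le K^{-100}$. We condition on $Z_0$. Up to probability $N/K$, we may assume that $X_0\in\Omega_{1/(2M)}\cap B_{2M}$ and $s:=|V_0|\le K/2$.

If $s\le K^{-2}$, then, with probability at least $1-N/K$, the speed stays below $2K^{-2}$ up to time $K$. The particle then stays in $\Omega_{1/(4M)}$, and $\cE$ does not occur.

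If $s>K^{-2}$, consider the process $(X_{t/s},V_{t/s}/s)$. It has unit initial speed and the diffusion constant $D'=D/s^3\le K^{-94}$. We apply Lemma \ref{lem5.2} to it with $\delta=K^{-12}$. The exceptional probability is $N/K$. The interval covered by the lemma is long enough, since $sK\le\delta^{-1/6}$, and the number of collisions is at most $NK^2\le T^{1/4}$. By \eqref{eq4.1},
$$
4\tau s\le\delta,\qquad\sqrt h=D^{1/2}\varepsilon\le(D')^{1/2}\delta^2,\qquad s(D')^{1/4}\delta\ge D^{1/4}K^{-13}\ge(D\varepsilon)^{1/4}.
$$
Near each boundary point, $g$ is the signed distance to a convex obstacle, which is a convex function. Hence \eqref{eq5.2} shows that $Z_t$ is good for all $t\le K$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

In this section, the constants may depend on $\Omega$ and $\Lambda$. We choose coordinates in which $q=0$, $\nabla g(0)=e_d$, and $k:=\partial_1^2g(0)>0$. Fix $s_0>0$ so small that, in $B_{6s_0}$, we have $\partial_dg>0$ and $\nabla^2g(e,e)\ge k/2$ for all unit vectors $e$ near $e_1$. Then $\dist(te_1,\Omega^c)\ge ct^2$ for $|t|\le s_0$.

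We start both evolutions at time $-s_0$ from $z_0=(-s_0e_1,e_1)$, and denote the states at time $s_0$ by $\rho$ and $\mu$. Let $r_0=\dist(s_0e_1,\Omega^c)/2$ and
$$
U_Y=\{x\in\Omega_{r_0}:x_d<-Y\sqrt h\},\qquad Y>0 .
$$
By compactness, it suffices to consider a sequence along which $h\to0$ and $D/h\to\lambda\in[0,\Lambda]$, and to find $Y$ such that
\begin{equation}\label{eq6.1}
\liminf\big(\Tr(1_{U_Y}\rho)-\mu(U_Y\times\bR^d)\big)>0 .
\end{equation}

\textbf{Step 1: the classical tail.}
With probability tending to $1$, the speed stays below $2$, and the path stays in $B_{6s_0}$. Each collision in this ball increases the last component of the velocity. Hence the last coordinate of $X$ is at least that of the process without walls, which is a centered Gaussian with variance $O(h)$. Therefore,
\begin{equation}\label{eq6.2}
\limsup\mu(U_Y\times\bR^d)\le Ne^{-cY^2}.
\end{equation}

\textbf{Step 2: the flight to and from the wall.}
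We divide lengths by $\sqrt h$ and keep the time unchanged. The constants $(h,D)$ in Eq.~\eqref{eq1.1} become $(1,D/h)$, but we continue to write $h$ for the original parameter. The wall is given by $g_h(x)=h^{-1/2}g(\sqrt h\,x)$. Denote
$$
v=h^{-1/2}e_1,\qquad\Gamma_t\Psi(x)=\Psi(x-tv)e^{i(v\cdot x-|v|^2t/2)} .
$$
The initial state is $[\Gamma_{-s_0}\varphi]$. In the rest of the proof, $S^0$ denotes the evolution without walls over the time $s_0$, with the constants $(1,\lambda)$.

Let $R$ be large and $\ell=Rh^{1/4}$. We write $o(1)$ for errors that vanish when first $h\to0$ and then $R\to\infty$. For $\ell\le|t|\le s_0$, the point $tv$ is at distance at least $cR^2$ from the wall. We apply Lemma \ref{lem3.1} $(ii)$ to $\Gamma_t(\chi(\cdot/R)U_{t+s_0}\varphi)$, where $\chi\in C_c^\infty(B_1)$ is a cutoff function equal to $1$ near $0$. This gives, in the trace norm,
\begin{equation}\label{eq6.3}
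S_{s_0-\ell}[\Gamma_{-s_0}\varphi]=\Gamma_{-\ell}G\Gamma_{-\ell}^*+o(1),\qquad G:=S^0[\varphi].
\end{equation}
The adjoint semigroup $S_t^*$ is obtained by changing the sign of $H$, that is, by complex conjugation of kernels. Hence the same argument shows that, for any $\Phi\in C_c^\infty(\bR^d)$,
\begin{equation}\label{eq6.4}
S^*_{s_0-\ell}[\Gamma_{s_0}\Phi]=\Gamma_\ell O\Gamma_\ell^*+o(1),\qquad O:=(S^0)^*[\Phi].
\end{equation}

\textbf{Step 3: the knife edge.}
Let $\Pi$ be the multiplication by $1_{y_d>0}$. We claim that for any fixed nonnegative trace class operators $G$ and $O$,
\begin{equation}\label{eq6.5}
\Tr\big(\Gamma_\ell O\Gamma_\ell^*\,S_{2\ell}(\Gamma_{-\ell}G\Gamma_{-\ell}^*)\big)=\Tr(O\,\Pi G\Pi)+o(1).
\end{equation}
By linearity, contractivity, and density, we may assume that $G=[\Psi]$ and $O=[\Phi]$, where $\Psi\in C_c^\infty(\{y_d\ne0\})$ and $\Phi\in C_c^\infty(\bR^d)$. In this step, the constants may also depend on $\Psi$, $\Phi$, and $R$. Locally in $C^1$ with respect to $(y,s)$, we have
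\begin{equation}\label{eq6.6}
g_h(y+h^{1/4}sv)\to y_d+ks^2/2 .
\end{equation}
Thus $\Gamma_t\Pi\Psi$ is supported inside the domain for $|t|\le\ell$, and its residual in the Schr\"odinger equation is bounded.

By a partition of unity, we write $(1-\Pi)\Psi$ as a finite sum of functions $\Psi_j\in C_c^\infty(B_w(y_j))$, where $y_j\in\supp(1-\Pi)\Psi$. By \eqref{eq6.6}, the ray $y_j+tv$ first meets the wall at a negative time of order $h^{1/4}$, with a normal speed $u_j$ of order $h^{-1/4}$. We apply Section \ref{sec3.2} at this collision with
$$
\nu=h^{-1/2},\qquad\beta=N\sqrt h,\qquad t_1=2\ell,
$$
and with $10w/u_j$ in place of $\ell$. Since $\kappa/u_j^2$ is bounded, the assumptions hold for a small $w$ that is independent of $h$ and $R$. For large $R$, the resulting time windows lie in $(-\ell,\ell)$.

For each $j$, we use the function $\pin_j=\Gamma_t\Psi_j$ before its window, $\pin_j-\pre_j$ in the window, and $-\pre_j$ after it. The function $g_h$ is convex along all the rays involved. So the incident rays are inside the domain before the window, and the reflected rays are inside after it. The restriction of our function to the domain is therefore continuous in time and vanishes on the wall.

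All the supports are within a bounded distance of $tv$, because $u_j\ell$ is bounded. We add these functions to $\Gamma_t\Pi\Psi$ and apply Lemma \ref{lem3.1} $(i)$ on finitely many subintervals. This gives
\begin{equation}\label{eq6.7}
\Big\|S_{2\ell}[\Gamma_{-\ell}\Psi]-\Big[\Gamma_\ell\Pi\Psi-\sum_j\pre_j(\ell)\Big]\Big\|_1\le N\ell\to0 .
\end{equation}

Let $\bu$ be the field of Lemma \ref{lem3.3} $(iii)$ for $\pre_j(\ell)$. Its Lipschitz constant is $O(h^{-1/4})$. By \eqref{eq3.2}, $\bu_d\ge ch^{-1/4}$ on the support of the packet, and after a truncation we may assume this everywhere. The function $f=\Gamma_\ell\Phi$ satisfies $\|p_df\|\le N$. Hence
$$
\langle f,\pre_j\rangle=\langle f/\bu_d,(\bu_d-p_d)\pre_j\rangle+\langle p_d(f/\bu_d),\pre_j\rangle=O(h^{1/4}).
$$
Together with \eqref{eq6.7}, this proves \eqref{eq6.5}.

\textbf{Step 4: the quantum tail.}
By \eqref{eq6.3} - \eqref{eq6.5}, for any $\Phi\in C_c^\infty(\bR^d)$,
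$$
\lim_{h\to0}\langle\Gamma_{s_0}\Phi,\rho\,\Gamma_{s_0}\Phi\rangle=\langle\Phi,\rho_\infty\Phi\rangle,\qquad\rho_\infty:=S^0\big(\Pi\,S^0[\varphi]\,\Pi\big).
$$
If $\Phi$ is supported in $\{y_d<-Y\}$, then $\Gamma_{s_0}\Phi$ is supported in the rescaled set $U_Y$ for small $h$. Summing over finite orthonormal families of such functions, we get
\begin{equation}\label{eq6.8}
\liminf\Tr(1_{U_Y}\rho)\ge\Tr(1_{y_d<-Y}\,\rho_\infty).
\end{equation}

The operator $\rho_\infty$ is an average of the operators $[\Theta_{\zeta'}U_{s_0}\Pi\Theta_\zeta U_{s_0}\varphi]$. Each of these vectors is a product of functions of one variable. Up to a translation, the modulus of its last factor is
$$
(2\pi s_0)^{-1/2}\Big|\int_0^\infty e^{-iy_dy/s_0}e^{iy^2/(2s_0)}f_0(y)\,dy\Big|,
$$
where $f_0$ is a complex Gaussian, so that $f_0(0)\ne0$. By integration by parts, this expression is asymptotic to $(s_0/2\pi)^{1/2}|f_0(0)|/|y_d|$ as $y_d\to-\infty$. Fatou's lemma now gives
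$$
\liminf_{Y\to\infty}\,Y\Tr(1_{y_d<-Y}\,\rho_\infty)>0 .
$$
Comparing \eqref{eq6.8} with \eqref{eq6.2}, we obtain \eqref{eq6.1} for large $Y$. The last assertion of the theorem follows from \eqref{eq1.4}. \qed

\appendix

\section{Verification of the expansion (\ref{eq3.2})}\label{appA}

We use the assumptions of Section \ref{sec3.2}. Dividing lengths and times by $w$, we may assume that $w=1$. Denote
$$
m=\nu/u\ge1,\qquad\eta=\beta m^2=\kappa/u^2\le c_0,\qquad k=\nabla^2g(0)(v,v).
$$
Then $\beta m\le\eta$, $\beta\nu\le\eta u$, and $|k|\le\kappa$. In this appendix, $O(\cdot)$ is a bound in $C^3(B_2)$.

For $|y|\le2$ and $|s|\le3$, the derivatives of $g(y+sv/u)$ of order $j=2,3,4$ are at most $Nm^j\beta^{j-1}\le N\eta$. The linear part of this function is $n_0\cdot y-s$. By the implicit function theorem,
\begin{equation}\label{eqA.1}
u\vartheta(y)=n_0\cdot y+O(\eta),\qquad q(y)=O(m).
\end{equation}
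By Taylor's formula and the chain rule, the normal $n=\nabla g(q(y))$ satisfies
$$
n=n_0+O(\beta m),\qquad n=n_0+\nabla^2g(0)(y+\vartheta v)+O(\beta^2m^2).
$$
The second formula gives $-v\cdot n=u-k\vartheta+O(\beta\nu)$, where $k\vartheta=O(\eta u)$. Multiplying by the first one, we get
\begin{equation}\label{eqA.2}
\omega=2(u-k\vartheta)n_0+O(\beta\nu)=2un_0+O(\eta u).
\end{equation}
By \eqref{eqA.1} and \eqref{eqA.2},
\begin{equation}\label{eqA.3}
y-\vartheta\omega=R_0y+O(\eta),\qquad R_0:=I-2n_0\otimes n_0 .
\end{equation}
This proves the last two bounds in \eqref{eq3.2}.

Next, we set
$$
\lambda=2kt/u,\qquad L_t=R_0(I+\lambda\,n_0\otimes n_0).
$$
The assumptions on $\ell$ and $t_1$ imply $\lambda\ge-1/2$ and $\beta\nu|t|\le c_0$. Hence
$$
\|L_t^{-1}\|\le2,\qquad|\lambda L_t^{-1}n_0|=|\lambda|/(1+\lambda)\le1 .
$$
By \eqref{eqA.1} - \eqref{eqA.3},
\begin{align*}
\cX(t,y)-\cX(t,0)&=y-\vartheta\omega+t(\omega(y)-\omega(0))\\
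&=R_0y-\lambda\,u\vartheta\,n_0+O(\eta+\beta\nu|t|)\\
&=L_ty-\lambda(u\vartheta-n_0\cdot y)\,n_0+O(c_0).
\end{align*}
Applying $L_t^{-1}$, we conclude that $Y_t(y)=y+O(c_0)$, uniformly in $\lambda$.

\section{A density bound for the classical process}\label{appB}

\begin{lemma}\label{lemB}
Let $|\partial\Omega|=0$. If a finite measure $\mu_0$ has a density bounded by $m$, then so does $\mu_t$ for all $t>0$.
\end{lemma}

\begin{proof}
After time $0$ and after each collision, the process coincides with a process without walls until its next contact with $\partial\Omega$. The latter process has a density at every later time. Hence $\mu_t(\partial\Omega\times\bR^d)=0$.

Fix a continuous path $\mathsf B$, and let $Z_t(z)$ be the trajectory started from $z$. Let $Z^j_t(z)$ be the trajectory driven by the step function $\mathsf B_{\lfloor js\rfloor/j}$. The map $Z_t^j$ is a composition of billiard flows and translations of the velocity. It is therefore injective and preserves the Lebesgue measure on its domain.

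Suppose that $Z_t(z)$ is defined and $X_t(z)\in\Omega$. This trajectory has finitely many collisions, all of them transversal, and the step functions converge to $\mathsf B$ uniformly. Hence, for almost every such $z$, the point $Z_t^j(z)$ is defined for large $j$ and converges to $Z_t(z)$. By Fatou's lemma, for any open set $E\subset\Omega\times\bR^d$,
$$
|\{z:Z_t(z)\in E\}|\le\liminf_{j\to\infty}|\{z:Z^j_t(z)\in E\}|\le|E| .
$$
Taking the expectation over $\mathsf B$, we get $\mu_t(E)\le m|E|$.
\end{proof}

\end{document}
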